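\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[labelfont=bf,size=small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:box}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\df}{\textit}
\newcommand{\Oh}{\mathcal{O}}

\title{A Short Proof for Primal-Dual Box Representations in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alam, Evans, Kobourov, Pupyrev, Toeniskoetter and Ueckerdt showed that a 3-connected planar graph and its dual can be represented together by proper contacts of axis-aligned boxes in 3D, and that the boxes can be found in linear time. We give a short proof of this theorem. One pass over a canonical order places a point for every vertex and every face. One rule then grows each point into a box, upwards for one graph and downwards for the other, and the two families of boxes fit without any adjustment. The proof needs no Schnyder woods, ordered path partitions or orthogonal surfaces.
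\end{abstract}

\section{Introduction}

In a \df{contact representation} of a graph, the vertices are geometric objects with disjoint interiors, and two objects touch exactly when their vertices are adjacent. Planar graphs have such representations with disks~\cite{Koe36} and with triangles~\cite{FMR94}. In 3D they have representations with axis-aligned boxes, by a theorem of Thomassen~\cite{Tho86} that was reproved by Bremner~et~al.~\cite{BEF12}, and even with cubes~\cite{FF11}.

For a $3$-connected plane graph one can ask for more, namely that the faces be represented along with the vertices. This is possible with circles~\cite{BS93} and with triangles~\cite{GLP12}. Alam~et~al.~\cite{AEK15} introduced the version for boxes. A \df{primal-dual box-contact representation} of a plane graph assigns an axis-aligned box to each vertex and each face. The box of the outer face, called the \df{shell}, contains all the others, and the remaining boxes satisfy the following conditions:
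\begin{enumerate}[(i)]
\item their interiors are pairwise disjoint;
\item two of them intersect if and only if they represent adjacent vertices, faces with a common edge, or a vertex and an incident face;
\item one of them meets the boundary of the shell if and only if it represents an outer vertex or a face that has an edge in common with the outer face.
\end{enumerate}
The representation is \df{proper} if all the intersections in (ii) and (iii) have positive area. We reprove the main theorem of~\cite{AEK15}.

\begin{theorem}[Alam et al.~\cite{AEK15}]
\label{thm:box}
For every $3$-connected planar graph $G=(V,E)$, with any choice of outer face, a proper primal-dual box-contact representation in 3D exists and can be computed in $\Oh(|V|)$ time.
\end{theorem}

Two proofs are given in~\cite{AEK15}. The first converts a Schnyder wood into three compatible ordered path partitions. The second works with elementary canonical orders and shows that the corresponding Schnyder woods are closed under duality. Both represent the graph and its dual separately, and then match the two results using the correspondence between Schnyder woods and rigid orthogonal surfaces~\cite{FZ08}. The authors suggest growing boxes directly on the two sides of one surface, and they ask for a ``proof from the book'' along these lines.

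Our proof follows that suggestion, but keeps only the corners of the surface and the dominance relations among them. Lemma~\ref{lem:points} places these corners, and Lemma~\ref{lem:boxes} turns corners into boxes. We apply Lemma~\ref{lem:boxes} to both graphs with \emph{the same point for an edge and for its dual}. This makes the vertex--face contacts proper and removes the matching step. Apart from textbook facts on planar graphs, the only result we quote is Kant's theorem on canonical orders~\cite{Kan96}, which is also used in~\cite{AEK15}.

Both lemmas have close relatives. Lemma~\ref{lem:points} is a form of the Brightwell--Trotter theorem~\cite{BT93}. Point sets of this kind were obtained from rigid orthogonal surfaces by Miller~\cite{Mil02} and Felsner~\cite{Fel03}, and in linear time by Felsner and Zickfeld~\cite{FZ08}. We prove the lemma directly, by maintaining a staircase along a canonical order; staircases are used in a similar way in~\cite{BEF12} and in the second proof of~\cite{AEK15}. Lemma~\ref{lem:boxes} starts from Schnyder's description of planar graphs by three linear orders~\cite{Sch89}. It is a variant of the result of Evans, Felsner, Kobourov and Ueckerdt~\cite{EFKU14} that such orders yield proper box contacts, with added control over how far each box reaches. Dividing the outer face into three parts is the usual suspension; see~\cite{Fel03}.

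\section{Preliminaries}
\label{sec:prelim}

Section~\ref{sec:canon} recalls canonical orders. Sections~\ref{sec:points} and~\ref{sec:boxes} prove the two lemmas.

For points $p,q$ in 3D, we write $p\le q$ if $p_i\le q_i$ for $i=1,2,3$, and $p\lor q$ for their coordinatewise maximum. Boxes are closed and have positive side lengths. We use three standard facts about a $3$-connected plane graph. It stays $3$-connected when a new vertex of degree three is added. Its dual is simple and $3$-connected. The boundaries of two of its faces are disjoint, meet in one vertex, or meet in one edge.

\subsection{Canonical Orders}
\label{sec:canon}

Throughout, $H$ is a $3$-connected plane graph whose outer face is a triangle $o_1o_2o_3$.

\begin{theorem}[Kant~\cite{Kan96}; see also~\cite{BBC11}]
\label{thm:kant}
The vertices of $H$ can be partitioned in linear time into sets $V_1=\{o_1,o_2\},V_2,\dots,V_K=\{o_3\}$ such that the following holds for $2\le k\le K$, where $H_k$ is the subgraph induced by $V_1\cup\dots\cup V_k$:
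\begin{enumerate}[(C1)]
\item $H_k$ is $2$-connected, and $V_k$ lies on its outer cycle;
\item $V_k$ is a single vertex, or an induced path joined to $H_{k-1}$ by exactly two edges, one at each end of the path;
\item if $k<K$, then every vertex of $V_k$ has a neighbor outside $H_k$.
\end{enumerate}
\end{theorem}

Let $P_1$ be the edge $o_2o_1$, and for $k\ge2$ let $P_k$ be the outer cycle of $H_k$ without this edge. We read $P_k$ from $o_2$ on the left to $o_1$ on the right. A vertex of $H_k$ is \df{active} in $H_k$ if it has a neighbor outside $H_k$. By (C3), each vertex outside $H_k$ has a path to $o_3$ that avoids $H_k$, so it lies in the outer face of $H_k$. Hence all active vertices are on $P_k$. For $k<K$ they include $o_1$, $o_2$ and all of $V_k$, and they divide $P_k$ into subpaths that we call \df{gaps}. The gap from an active vertex $a$ to the next active vertex $b$ is denoted by $[a,b]$.

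Let $k\ge 2$, let $u_1,\dots,u_m$ be the vertices of $V_k$ from left to right, and let $\ell\ne r$ be the leftmost and rightmost neighbors of $V_k$ on $P_{k-1}$. Then $P_k$ arises from $P_{k-1}$ by replacing the vertices strictly between $\ell$ and $r$ with $u_1,\dots,u_m$. The replaced vertices are not active in $H_k$. So the neighbors of $V_k$ in $H_{k-1}$ are exactly the active vertices of $H_{k-1}$ from $\ell$ to $r$. We say that $V_k$ \df{covers} the gaps between $\ell$ and $r$; by (C2) there is only one such gap if $m>1$. Each covered gap $[a,b]$ gives an inner face of $H$ whose vertices are those of $[a,b]$ and those of $V_k$. Every inner face arises exactly once in this way.

\subsection{Points for Vertices and Faces}
\label{sec:points}

\begin{lemma}
\label{lem:points}
One can compute in linear time positive integers $N_1,N_2,N_3$, a point $p(v)\in\Z^3$ for each vertex $v$ of $H$, and a point $q(f)\in\Z^3$ for each inner face $f$ of $H$, such that:
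\begin{enumerate}[(P1)]
\item $p(v)\le q(f)$ if and only if $v$ lies on $f$, and in that case the two points agree in exactly one coordinate;
\item all points lie in $[0,N_1]\times[0,N_2]\times[0,N_3]$, those of inner vertices lie in its interior, and $p(o_1)=(N_1,0,0)$, $p(o_2)=(0,N_2,0)$, $p(o_3)=(0,0,N_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We put $p(v)=(x(v),y(v),k-1)$ for $v\in V_k$. Only the order of the $x$-values and the order of the $y$-values matter. We keep them in two linked lists and replace them at the end by their ranks $0,1,2,\dots$. The \df{quadrant} of a gap $[a,b]$ is the region $x\le x(b)$, $y\le y(a)$. We maintain the following invariant for every gap $[a,b]$ of $H_k$, $k<K$.
\begin{enumerate}
\item[(I)] We have $x(a)<x(b)$ and $y(a)>y(b)$. A vertex of $H_k$ is in the quadrant of $[a,b]$ if and only if it lies on $[a,b]$, and then exactly one of the two inequalities is tight.
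\end{enumerate}
Start with $x(o_2)<x(o_1)$ and $y(o_1)<y(o_2)$, so that (I) holds for $k=1$.

\medskip\noindent\textbf{Step $k\ge2$.}
Call the vertices of $H_{k-1}$ \df{old} and $u_1,\dots,u_m$ \df{new}. Insert
\[
x(u_1)<\dots<x(u_m)\ \text{ directly after } x(\ell),\qquad
y(u_m)<\dots<y(u_1)\ \text{ directly after } y(r),
\]
with two exceptions: if $\ell$ is not active in $H_k$, take $x(u_1)=x(\ell)$, and if $r$ is not active in $H_k$, take $y(u_m)=y(r)$. For the face $f$ of each covered gap $[a,b]$, put $q(f)=(x(b),y(a),k-1)$; see Fig.~\ref{fig:step}. For all old $w$ and new $u$ we then have
\begin{equation}
\label{eq:old}
x(w)\le x(u)\iff x(w)\le x(\ell),\qquad\quad y(w)\le y(u)\iff y(w)\le y(r).
\end{equation}

By (I) and~\eqref{eq:old}, $x(\ell)\le x(u)<x(r)$ and $y(r)\le y(u)<y(\ell)$. Since $o_1$ and $o_2$ stay active until step $K$, every inner vertex gets $x$- and $y$-values strictly between those of $o_1$ and $o_2$. In step $K$, the vertex $o_3$ gets $x(o_2)$ and $y(o_1)$. This gives (P2).

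For (P1), let $f$ be the face of a gap $[a,b]$ covered in step $k$. Vertices outside $H_k$ have a larger third coordinate than $q(f)$. New vertices have the same third coordinate, and their other two coordinates are smaller by~\eqref{eq:old}, because $x(\ell)<x(b)$ and $y(r)<y(a)$. Old vertices have a smaller third coordinate, so for them (P1) is the second sentence of~(I).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.62]
\fill[black!12] (1.5,4.5)--(5,4.5)--(5,1.7)--(2.3,1.7)--(2.3,2.4)--(1.5,2.4)--cycle;
\draw[dashed] (1.5,4.5)--(5,4.5)--(5,1.7);
\draw[thick] (0,5.6)--(1.5,5.6)--(1.5,2.4)--(2.3,2.4)--(2.3,1.7)--(5,1.7)--(5,1)--(6.5,1)--(6.5,0);
\foreach \c in {(0,5.6),(1.5,4.5),(1.5,2.4),(2.3,1.7),(5,1),(6.5,0)} \fill \c circle (3.5pt);
\foreach \c in {(1.5,5.6),(2.3,2.4),(5,1.7),(6.5,1),(5,4.5)} \draw[fill=white] \c circle (3.5pt);
\node[left] at (1.5,4.5) {$\ell$};
\node[left] at (1.5,2.4) {$u_1$};
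\node[below] at (2.3,1.7) {$u_2$};
\node[below left] at (5,1) {$r$};
\node[above right] at (5,4.5) {$q(f)$};
\end{tikzpicture}
\caption{One step in the $xy$-plane. Black points are vertices, and white points are corners of quadrants. The path $u_1u_2$ covers the gap $[\ell,r]$ and creates the face $f$. Here $r$ stays active and $\ell$ does not.}
\label{fig:step}
\end{figure}

\medskip\noindent\textbf{The invariant.}
Let $k<K$. First observe that
\begin{equation}
\label{eq:min}
\ell \text{ is the only old vertex $w$ with } x(w)\le x(\ell) \text{ and } y(w)\le y(\ell).
\end{equation}
For $\ell=o_2$ this holds because all other old vertices have larger $x$-values. Otherwise such a vertex $w$ is in the quadrants of both gaps of $H_{k-1}$ at $\ell$, and these gaps share only $\ell$.

Up to the symmetry that exchanges left with right and $x$ with $y$, the gaps of $H_k$ are of three kinds.
\begin{enumerate}[(a)]
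\item \emph{A gap $[a,b]$ of $H_{k-1}$ to the left of $\ell$, where $b$ is still active (possibly $b=\ell$).} All new vertices have $x$-values larger than $x(b)$, so nothing changes.

\item \emph{A gap $[a,u_1]$ that extends the gap $[a,\ell]$ of $H_{k-1}$, where $\ell$ is no longer active.} The quadrant is unchanged. The only new vertex in it is $u_1$, which has $x(u_1)=x(\ell)$ and $y(u_1)<y(\ell)<y(a)$.

\item \emph{An edge $ab$ of the path $\ell,u_1,\dots,u_m,r$ with both ends active.} By symmetry assume that $b$ is new. Along the active vertices of this path, $x$ strictly increases and $y$ strictly decreases. So $a$ and $b$ are in the quadrant, each with one tight inequality, and no other new vertex is in it. An old vertex $w$ in the quadrant has $x(w)\le x(\ell)$ by~\eqref{eq:old}, and $y(w)\le y(a)\le y(\ell)$. Thus $w=\ell$ by~\eqref{eq:min}, and $y(\ell)\le y(a)$ forces $a=\ell=w$.
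\end{enumerate}
Hence (I) holds for $H_k$.

For the running time, keep the active vertices in a doubly linked list, and store for each vertex the number of its neighbors not yet added. The old neighbors of $V_k$ are consecutive in this list, so step $k$ takes time proportional to the sum of the degrees in $V_k$.
\end{proof}

\subsection{Boxes from Points}
\label{sec:boxes}

Let $X$ be a simple graph of minimum degree at least two. Points $p(v),s(e)\in\Z^3$, given for its vertices $v$ and edges $e$, \df{realize} $X$ if
\[
p(v)\le s(e)\iff v\text{ is an end of }e .
\]
Assume that they do. Let $<_i$ order the vertices by $p_i$, with ties broken by a fixed numbering of the vertices. We say that $v$ \df{blocks $u$ in direction $i$} if $v<_j u$ for both $j\ne i$. Of any two vertices, one comes first in at least two of the three orders, and so blocks the other in some direction. Moreover,
\begin{equation}
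\label{eq:block}
\text{if $v$ blocks $u$ in direction $i$, then $p_i(v)>s_i(e)$ for every edge $e\ne uv$ at $u$.}
\end{equation}
Indeed, $p_j(v)\le p_j(u)\le s_j(e)$ for both $j\ne i$, whereas $p(v)\not\le s(e)$. At most one neighbor blocks $u$ in direction $i$, since two such neighbors $v,w$ would satisfy $p_i(v)>s_i(uw)\ge p_i(w)$ and vice versa. We can therefore define, in linear time, $B(u)=\prod_{i=1}^3[p_i(u),t_i(u)]$, where
\[
t_i(u)=
\begin{cases}
p_i(v) & \text{if a neighbor $v$ blocks $u$ in direction $i$,}\\[2pt]
\max\{s_i(e): e\text{ is an edge at }u\}+\frac12 & \text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{lem:boxes}
If $p$ and $s$ realize $X$, then:
\begin{enumerate}[(B1)]
\item $t_i(u)>s_i(e)$ for every edge $e$ at $u$, except possibly the edge to the neighbor that blocks $u$ in direction $i$; in particular $t_i(u)>p_i(u)$;
\item if $v$ blocks $u$ in direction $i$, then $t_i(u)\le p_i(v)$, with equality if and only if $uv$ is an edge;
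\item the boxes $B(u)$ form a contact representation of $X$ in which all contacts have positive area.
\end{enumerate}
\end{lemma}

\begin{proof}
(B1) follows from~\eqref{eq:block} and the fact that $u$ has at least two edges.

In (B2), equality holds by definition if $uv$ is an edge. If it is not, then $p_i(v)\ge s_i(e)+1$ for all edges $e$ at $u$, by~\eqref{eq:block}. In both cases of its definition, $t_i(u)\le s_i(e)+\frac12$ for some such edge, so $t_i(u)<p_i(v)$.

For (B3), take two vertices, and let $v$ block $u$ in direction $i$. If they are not adjacent, their boxes are disjoint by (B2). If $e=uv$ is an edge, their intervals in coordinate $i$ share just the point $t_i(u)=p_i(v)$, and so $u<_i v$. Let $j\ne i$, and let $k$ be the third index. Since $u<_i v$ and $v<_k u$, neither vertex blocks the other in direction $j$. By (B1), both intervals in coordinate $j$ contain $[s_j(e),s_j(e)+\frac12]$. Hence the boxes meet in a rectangle of positive area.
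\end{proof}

\section{Primal-Dual Representations with Boxes}
\label{sec:main}

We now combine the two lemmas.

\begin{restated}
For every $3$-connected planar graph $G=(V,E)$, with any choice of outer face, a proper primal-dual box-contact representation in 3D exists and can be computed in $\Oh(|V|)$ time.
\end{restated}

\subsection{Construction}

Place a new vertex in the outer face of $G$ and join it to three outer vertices. Let $H$ be the dual of the resulting graph, drawn so that the triangle dual to the new vertex is the outer face. Then $H$ is $3$-connected, and its outer vertices $o_1,o_2,o_3$ are the three parts of the outer face of $G$. The inner vertices, inner edges and inner faces of $H$ correspond to the inner faces, the edges and the vertices of $G$, respectively. From now on, ``vertex'' and ``face'' refer to $H$. We regard $G$ as the graph on the inner faces in which each inner edge joins the two faces beside it.

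Compute the points $p(v)$ and $q(f)$ of Lemma~\ref{lem:points}, and put
\[
s(e)=p(u)\lor p(v)\qquad\text{for every edge $e=uv$ of $H$.}
\]

\emph{The points $p$ and $s$ realize $H$.} Suppose that $p(w)\le s(e)$. If $e$ is an inner edge between the faces $f$ and $g$, then $s(e)\le q(f)$ and $s(e)\le q(g)$ by (P1). So $w$ lies on both faces, again by (P1), and is therefore an end of $e$. If $e$ is an outer edge, then by (P2) there is a coordinate that vanishes at $s(e)$ and at no vertex other than the ends of $e$. The converse is clear.

\emph{The points $-q$ and $-s$ realize $G$.} By (P1), $s(e)\le q(f)$ if and only if both ends of $e$ lie on $f$. Two faces with two common vertices share the edge between these vertices, so this happens if and only if $e$ lies on $f$.

Apply Lemma~\ref{lem:boxes} to both realizations, and reflect the boxes of the second in the origin. Discard the boxes of $o_1,o_2,o_3$. This leaves a box for each inner vertex $v$ and each inner face $f$, and we add a shell $S$:
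\[
B(v)=\prod_{i=1}^3\,[p_i(v),t_i(v)],\qquad
B(f)=\prod_{i=1}^3\,[b_i(f),q_i(f)],\qquad
S=\prod_{i=1}^3\,[-1,N_i].
\]
After the reflection, (B1) says that
\begin{equation}
\label{eq:reach}
\text{for each $i$, we have $b_i(f)<s_i(e)$ for all inner edges $e$ of $f$ but at most one.}
\end{equation}

A planar embedding can be found in linear time~\cite{HT74}, the graph $H$ has size $\Oh(|V|)$, and each step above takes linear time. So the construction runs in $\Oh(|V|)$ time.

\subsection{Correctness}

By (B3), the contacts between two vertex boxes and between two face boxes are the required ones, and they are proper. The next lemma deals with all other pairs. Its first part completes conditions (i) and (ii), and its second part is condition (iii), so it finishes the proof of Theorem~\ref{thm:box}.

\begin{lemma}
\label{lem:fit}
Let $v$ be an inner vertex and $f$ an inner face of $H$.
\begin{enumerate}[(a)]
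\item If $v$ lies on $f$, then $B(v)$ and $B(f)$ meet in a rectangle of positive area. Otherwise they are disjoint.
\item Both boxes lie in $S$. The box $B(v)$ meets $\partial S$ if and only if $v$ is adjacent to some $o_i$, and $B(f)$ meets $\partial S$ if and only if some $o_i$ lies on $f$. Each such contact contains a whole side of the box.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the boxes meet, then $p(v)\le q(f)$, so $v$ lies on $f$. Conversely, let $v$ lie on $f$. By (P1) there is an index $i$ with $p_i(v)=q_i(f)$ and $p_j(v)<q_j(f)$ for both $j\ne i$. In coordinate $i$ the two intervals share a single point. Let $j\ne i$. Both edges of $f$ at $v$ are inner edges, so by~\eqref{eq:reach} one of them, say $e=vw$, has $b_j(f)<s_j(e)$. The boxes of $v$ and $w$ meet by (B3), applied to $H$, and hence
\[
b_j(f)<s_j(e)=\max\{p_j(v),p_j(w)\}\le t_j(v).
\]
Together with $p_j(v)<q_j(f)$, this shows that the intervals in coordinate $j$ overlap in positive length.

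(b) All points have nonnegative coordinates, so $p_i(v)\ge 0$ and $b_i(f)\ge-\frac12$. Thus neither box reaches a lower side of $S$. By (P2), $o_i$ blocks $v$ in direction $i$. So (B2) gives $t_i(v)\le N_i$, with equality if and only if $v$ is adjacent to $o_i$. Also by (P2), $q_i(f)\le N_i$, with equality if and only if $p(o_i)\le q(f)$, that is, if and only if $o_i$ lies on $f$.
\end{proof}

\noindent\textbf{Example.}
For $G=K_4$ the graph $H$ is the triangular prism, and the shell is $[-1,3]^3$. For one choice of numbering, the four vertices of $K_4$ get the boxes
\[
[1,2]^3,\qquad
[\tfrac12,1]\times[\tfrac12,3]\times[\tfrac12,3],\qquad
[1,3]\times[\tfrac12,1]\times[\tfrac12,3],\qquad
[1,3]\times[1,3]\times[\tfrac12,1],
\]
and its three inner faces get the boxes
\[
[2,3]\times[1,\tfrac52]\times[1,\tfrac52],\qquad
[1,2]\times[2,3]\times[1,\tfrac52],\qquad
[1,2]\times[1,2]\times[2,3].
\]

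\section{Conclusion and Open Questions}

We derived Theorem~\ref{thm:box} from a single canonical order and a single rule for growing boxes. Section~\ref{sec:main} uses nothing about the points except (P1) and (P2), so it applies to any orthogonal surface whose minima and maxima have these properties. The corollary in~\cite{AEK15} on prime $1$-planar graphs follows from Theorem~\ref{thm:box} as before. We have not treated the separate result of that paper on $L$-shapes. We close with two questions.

\begin{enumerate}
\item How small a grid suffices? Let $n=|V|$. The graph $H$ has at most $2n-2$ vertices, so $N_i\le 2n-3$. All our coordinates are multiples of $\frac12$, and doubling them gives an integer grid of side less than $4n$. An $n\times n\times n$ grid is mentioned in the introduction of~\cite{AEK15}; that bound is not part of their theorem, and we do not claim it.

\item Can the same approach shorten the proof in~\cite{AEK15} that optimal $1$-planar graphs have contact representations with $L$-shapes?
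\end{enumerate}

\end{document}
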